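\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\vr}{\varphi}
\newcommand{\ms}{\mathbb S}
\newcommand{\md}{\mathbb D}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Controlled diffeomorphic extension between arbitrary Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $\Omega$ be Jordan domains and let $\vr:\partial X\to\partial\Omega$
be a homeomorphism. We show that every continuous Sobolev extension of $\vr$ with
values in $\overline\Omega$ can be replaced by a diffeomorphic one, at the cost of
an absolute constant, for all Orlicz energies at once. When $X$ is the disk, one
diffeomorphism serves for all competitors, and we compute its energy by a dyadic sum.
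\end{abstract}

\section{Introduction}
The Poisson integral of a homeomorphism $\vr$ from the unit circle $\ms$ onto a
convex curve is a diffeomorphism of the unit disk $\md$ \cite{Kn}. The
integrability of its derivatives was studied in \cite{AIMO,Ve}. Koskela, Wang and
Xu \cite{KWX} went beyond convex targets. For an internal chord-arc domain and
$\lambda>-1$, they proved that $\vr$ has a diffeomorphic extension with derivative
in $L^2\log^\lambda L$ exactly when a dyadic sum of lengths of image arcs
converges. Xu \cite{Xu} treated all exponents $p>1$ and power weights, for the same
targets.

Rougher targets were considered in \cite{KO1,KKO,KO2}. For a general Jordan domain
$\Omega$ the relevant quantity is the {\it internal distance}
$d_\Omega(w,w')\in[0,\infty]$, the infimum of the lengths of curves in
$\overline\Omega$ from $w$ to $w'$. Koski, Onninen and Xu \cite{KOX} proved that,
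for $1<p<\infty$, a homeomorphism $\vr:\ms\to\partial\Omega$ has a homeomorphic
$W^{1,p}$-extension if and only if
$$\int_\ms\int_\ms\frac{d_\Omega(\vr(\xi),\vr(\eta))^p}{|\xi-\eta|^p}\,|d\xi|\,|d\eta|<\infty.$$
The case $p=1$ was recently settled by Koskela, Li, Zhou and Zhu \cite{KLZZ}, and
the case $p=\infty$ is due to Kovalev \cite{Ko}. Zhu \cite{Zhu} obtained an Orlicz
version for $\Omega=\md$, for doubling functions with a lower growth exponent
greater than one.

In these characterizations the source is the disk, or a Lipschitz domain, and
general targets are allowed only for $L^p$-norms. We remove both restrictions.

Let $X,\Omega\subset\mathbb C$ be bounded Jordan domains and let
$\vr:\partial X\to\partial\Omega$ be a homeomorphism. An {\it admissible extension}
of $\vr$ is a continuous map $u:\overline X\to\overline\Omega$ of class
$W^{1,1}_{\rm loc}(X)$ with $u=\vr$ on $\partial X$. It need not be injective. A
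{\it diffeomorphic extension} is an admissible extension that is a
$C^\infty$-diffeomorphism of $X$ onto $\Omega$, and hence a homeomorphism of the
closures. A {\it Young function} is a convex function
$\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi\not\equiv0$. No further
growth condition is imposed.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. Let $X,\Omega$ be
Jordan domains and let $u$ be an admissible extension of a homeomorphism
$\vr:\partial X\to\partial\Omega$. Let $\varepsilon>0$ be a continuous function on
$X$, and let $s$ be a $\frac12$-Lipschitz function on $X$ with
$0<s\le\frac12\dist(\cdot,\partial X)$. Then $\vr$ has a diffeomorphic extension
$h$ with
\begin{equation}\label{pointwise}
|Dh(z)|\le C\fint_{B(z,s(z))}|Du|+\varepsilon(z)\qquad\text{for all }z\in X.
\end{equation}
In particular, there is a diffeomorphic extension $h$ such that
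\begin{equation}\label{modular}
\int_X\Phi(|Dh|)\le\int_X\Phi(C|Du|)\qquad\text{for every Young function }\Phi.
\end{equation}
\end{thm}

Thus, for any two Jordan domains and any $1\le p\le\infty$, a diffeomorphic
$W^{1,p}$-extension exists if and only if an admissible one does. The same holds in
every Orlicz--Sobolev space. The requirement that $u$ take values in
$\overline\Omega$ cannot be dropped, see \cite{KO2,KOX}.

For $X=\md$ we can be explicit. Let $\Gamma_{j,k}$, $j\ge0$, $k=1,\dots,2^j$, be the
half-open dyadic arcs of $\ms$ of {\it level} $j$ and length
$|\Gamma_{j,k}|=2\pi2^{-j}$. For a dyadic arc $\Gamma$ of level $j$, let $\Gamma^*$
be the concentric arc of length $\min\{5|\Gamma|,2\pi\}$, and put
$$\omega(\Gamma)=\fint_{\Gamma^*}\fint_{\Gamma^*}d_\Omega(\vr(\xi),\vr(\eta))\,|d\xi|\,|d\eta|,
\quad \mu(\Gamma)=2^j\omega(\Gamma),\quad m(\Gamma)=\max_{I\supset\Gamma}\mu(I),$$
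where $I$ runs over dyadic arcs. For a Young function $\Phi$ with left derivative
$\Phi'$, set $\Phi^\sharp(t)=t\Phi'(t)-\Phi(t)$ and define the {\it dyadic energy}
$$E_\Phi(\vr)=\Phi(\omega(\ms))+\sum_{j=0}^\infty\sum_{k=1}^{2^j}4^{-j}\,
\Phi^\sharp\big(m(\Gamma_{j,k})\big).$$
We write $M$ for the uncentered Hardy--Littlewood maximal operator.

\begin{thm}\label{thm2}
Let $\Omega$ be a Jordan domain and let $\vr:\ms\to\partial\Omega$ be a
homeomorphism. If $\omega(\ms)=\infty$, then no admissible extension lies in
$W^{1,1}(\md)$. If $\omega(\ms)<\infty$, then $\vr$ has a diffeomorphic extension
$h$ such that, for every admissible extension $u$ and every Young function $\Phi$,
\begin{gather}
|Dh|\le C\,M(|Du|\chi_\md)\quad\text{in }\md,\label{maximal}\\
\int_\md\Phi(|Dh|/C)\le E_\Phi(\vr)\le\int_\md\Phi(C|Du|).\label{energy}
\end{gather}
The constant $C$ is absolute.
\end{thm}

For $\Phi(t)=t$ we have $\Phi^\sharp=0$, and we recover the criterion of
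\cite{KLZZ}. For $\Phi(t)=t\log(e+t)$ the criterion is
$\sum_{j,k}4^{-j}m(\Gamma_{j,k})<\infty$. Exponential classes are covered as well.
We also obtain the main theorem of \cite{KWX} with no assumption on the target.

\begin{thm}\label{thm3}
Let $\Omega$ be a Jordan domain and let $\vr:\ms\to\partial\Omega$ be a
homeomorphism. For $p>1$, $-1<\alpha<p-1$ and $\lambda\in\mathbb R$, the following
are equivalent:

(i) $\int_\md|Dh|^p\log^\lambda(e+|Dh|)\,(1-|z|)^\alpha\,dz<\infty$ for some
diffeomorphic extension $h$;

(ii) $\int_\md|Dh|^p\log^\lambda\big(\frac2{1-|z|}\big)(1-|z|)^\alpha\,dz<\infty$
for some diffeomorphic extension $h$;

(iii) $\int_\ms\int_\ms d_\Omega(\vr(\xi),\vr(\eta))^p\,|\xi-\eta|^{\alpha-p}
\log^\lambda\big(\frac4{|\xi-\eta|}\big)\,|d\xi|\,|d\eta|<\infty$;

(iv) $\sum_{j\ge1}j^\lambda\,2^{j(p-2-\alpha)}\sum_k\omega(\Gamma_{j,k})^p<\infty$;

(v) $\sum_{j\ge1}2^{j(p-2-\alpha)}\sum_k\omega(\Gamma_{j,k})^p
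\log^\lambda\big(e+2^j\omega(\Gamma_{j,k})\big)<\infty$.
\end{thm}

On an internal chord-arc domain one has
$c_\Omega\,\ell(\vr(\Gamma))\le\omega(\Gamma)\le\ell(\vr(\Gamma^*))$ for all short
arcs $\Gamma$, where $\ell$ denotes length. So for $p=2$ and $\alpha=0$, conditions
(iv) and (v) reduce to those of \cite{KWX}. Condition (iii) replaces their integral
over $\partial\Omega$, which needs a rectifiable boundary. The case
$\alpha=\lambda=0$ of (i)$\Leftrightarrow$(iii) is the theorem of \cite{KOX}. We do
not determine the best constants. Unlike \cite{KLZZ,Zhu}, we do not estimate $h^{-1}$.

The main step is to find in $X$ a copy of a Whitney-type grid of $\Omega$, using only
the non-injective map $u$. Each cell is then filled by the discrete
Rad\'o--Kneser--Choquet theorem of Tutte \cite{Tu} and Floater \cite{Fl}. Dyadic
decompositions of the target and the Gehring--Hayman inequality were used for this
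problem in \cite{KO2,KOX}. Length-minimizing graphs play a related role in the work
of Petrunin and Stadler \cite{PS}. The smoothing lemma is a local form of a theorem
of Mora-Corral and Pratelli \cite{MP}. The stopping time behind
Theorem~\ref{thm2} adapts the extension method of Varopoulos \cite{Va} and Garnett
\cite{Ga}.

Section 2 collects facts on dyadic decompositions, the internal distance, piecewise
affine maps and Young functions. The three theorems are proved in Section 3.

\section{Preliminaries}
Except in Section \ref{s3.4}, the constants $c,C$ and those implicit in $\lesssim$
and $\approx$ are absolute.

\subsection{Dyadic decompositions}
For a dyadic arc $\Gamma$ of level $j$ set
$$Q_\Gamma=\{r\xi:\xi\in\Gamma,\ 1-2^{-j}\le r<1-2^{-j-1}\},\qquad
T_\Gamma=\bigcup_{\Gamma'\subset\Gamma}Q_{\Gamma'}.$$
Both sets have area $\approx4^{-j}$. If $\hat\Gamma$ is the parent of $\Gamma$, then
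$\Gamma^*\subset\hat\Gamma^*$, and so
\begin{equation}\label{parent}
\mu(\Gamma)\le8\mu(\hat\Gamma).
\end{equation}

A {\it gauge} on $X$ is a $1$-Lipschitz function $\sigma$ with
$0<\sigma\le\dist(\cdot,\partial X)$. Every positive continuous function on $X$
dominates a gauge. We call the vertices of a triangulation {\it nodes} and its edges
{\it links}.

\begin{lem}\label{triang}
For every gauge $\sigma$ there is a locally finite triangulation of $X$ by isosceles
right triangles such that $c\,\sigma(z)\le\diam T\le\sigma(z)/10$ whenever $z$ lies
in the triangle $T$.
\end{lem}
\begin{proof}
Take the maximal closed dyadic squares $Q\subset X$ with
$\diam Q\le\frac1{10}\min_Q\sigma$. By maximality, $\diam Q\ge\sigma(z)/22$ for
$z\in Q$. Hence the sizes of touching squares differ by a factor of at most $2$. Join
the center of each square to all corners of squares that lie on its boundary.
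\end{proof}

\subsection{The internal distance}
Fix a conformal map $f:\md\to\Omega$, extended to a homeomorphism of the closures. By
Koebe's distortion theorem, the values of $|f'|$ at points within bounded hyperbolic
distance are comparable. The function $d_\Omega$ is lower semicontinuous by the
Arzel\`a--Ascoli theorem, so it is Borel measurable. Let $[\zeta,\zeta']$ denote the
hyperbolic geodesic between distinct points of $\overline\md$.

\begin{lem}\label{GH}
(a) $\ell(f([\zeta,\zeta']))\le C\,d_\Omega(f(\zeta),f(\zeta'))$.

(b) Let $\xi\in\ms$ and $0<r\le\frac12$. If a curve $\gamma\subset\md$ meets
$B(\xi,r)$ and leaves $B(\xi,1.1r)$, then
$\ell(f\circ\gamma)\ge c\,r|f'((1-r)\xi)|$.

(c) If $w\ne w'$ and $d_\Omega(w,w')<\infty$, then $w$ is a $d_\Omega$-limit of points
of $\Omega$.
\end{lem}
\begin{proof}
For interior points and competing curves in $\Omega$, (a) is the Gehring--Hayman
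inequality \cite[Theorem 4.20]{Po}. In general, let $\Omega_k\supset\overline\Omega$
be the domains bounded by level curves of the exterior Riemann map. These curves
converge uniformly to $\partial\Omega$. By Rad\'o's theorem \cite[Theorem 2.11]{Po},
suitably normalized conformal maps $f_k:\md\to\Omega_k$ converge to $f$ uniformly on
$\overline\md$. Apply the inequality in $\Omega_k$ and use the lower semicontinuity of
length. This proves (a). Part (c) follows by moving along the geodesic.

For (b), join a point of $\gamma$ in $B(\xi,r)$ to one outside $B(\xi,1.1r)$ by a
geodesic. It has a subarc that lies in, and crosses, the annulus
$1.03r\le|\zeta-\xi|\le1.07r$. The points of this subarc are at distance at least
$0.03r$ from both ends, so they satisfy $1-|\zeta|\approx r$. Now use (a) and Koebe's
theorem.
\end{proof}

\begin{lem}\label{trace}
Let $u$ be an admissible extension of $\vr$.

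(a) If $B\Subset X$ is a disk of radius $t$, then
$\fint_B\fint_Bd_\Omega(u(x),u(y))\,dx\,dy\le Ct\fint_B|Du|$.

(b) If $X=\md$, then $\omega(\ms)\le C\int_\md|Du|$, and
$\mu(\Gamma)\le C\,M(|Du|\chi_\md)$ on $T_\Gamma$.
\end{lem}
\begin{proof}
For almost every pair $x,y\in B$, the image of the segment from $x$ to $y$ is a curve
in $\overline\Omega$ whose length is at most the integral of $|Du|$ over the segment.
Averaging gives (a).

For (b), let $\Gamma$ have level $j$. Join $\xi,\eta\in\Gamma^*$ by two radial segments
and an arc of the circle $|z|=1-t$ lying over $\Gamma^*$, where
$2^{-j-2}<t<2^{-j-1}$. The same length bound holds for almost every $(\xi,\eta,t)$,
because $u$ is continuous up to $\ms$. Averaging gives
$\omega(\Gamma)\le C2^j\int_{B\cap\md}|Du|$ for a disk $B\supset T_\Gamma$ of radius
$C2^{-j}$.
\end{proof}

\subsection{Piecewise affine maps}
We use two published results. The first is Kovalev's theorem \cite[Theorem 1.1]{Ko}:
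every $L$-Lipschitz embedding of $\ms$ into $\mathbb C$ extends to a $CL$-Lipschitz
homeomorphism of $\mathbb C$.

The second is Floater's theorem \cite[Theorem 4.1]{Fl}. Let $P$ be a triangulated closed
polygonal disk in which no interior link has both ends on $\partial P$. Let
$H:P\to\mathbb C$ be affine on each triangle and map $\partial P$ homeomorphically onto
the boundary of a convex polygon $F$. Suppose that the image of each interior node is a
convex combination, with positive weights, of the images of its neighbors. Then $H$ is
injective, and hence a homeomorphism onto $F$.

\begin{lem}\label{tutte}
Let $P$ and $F$ be as above. Let $H_0:P\to\mathbb C$ be affine on each triangle and map
$\partial P$ homeomorphically onto $\partial F$. Suppose that $\ell(H_0(e))<\Lambda_e$
for every link $e$. Then there is a homeomorphism $H:P\to F$, affine on each triangle,
with $H=H_0$ on $\partial P$ and $\ell(H(e))<\Lambda_e$ for every $e$.
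\end{lem}
\begin{proof}
The positions of the interior nodes that satisfy all these inequalities form a nonempty
bounded open set. The function $-\sum_e\log(\Lambda_e^2-\ell(H(e))^2)$ tends to
$+\infty$ at its boundary, so it has a minimum. At the minimum, each interior node $z$
satisfies
$$\sum_{e=zz'}\frac{H(z')-H(z)}{\Lambda_e^2-\ell(H(e))^2}=0.$$
Thus Floater's theorem applies.
\end{proof}

\begin{lem}\label{smooth}
Let $H:X\to\md$ be a homeomorphism that is affine on the triangles of a locally finite
triangulation. Suppose that $|DH|\le L$ almost everywhere, where $L$ is continuous. Then
there is a $C^\infty$-diffeomorphism $\tilde H:X\to\md$ with
$|\tilde H-H|\le\frac12(1-|H|)$ and $|D\tilde H|\le CL$.
\end{lem}
\begin{proof}
We may assume that $\det DH>0$. Take a smooth locally finite partition of unity
$\{\chi_a\}$ with compact supports, indexed by the nodes, with $\chi_a=1$ near $a$. For
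small constants $\kappa_a>0$ and a standard mollifier $\psi$ supported in $\md$, put
$$\delta(z)=\sum_a\kappa_a\chi_a(z)|z-a|,\qquad H_1(z)=\int H(z+\delta(z)y)\psi(y)\,dy.$$
Away from the nodes, $H_1$ is smooth and $B(z,\delta(z))$ meets at most one link. Hence
$DH_1$ is a convex combination of the differentials of $H$ on two adjacent triangles,
up to an error $O(L|\nabla\delta|)$. These two matrices agree in the direction of the
common link, so the determinant is affine on the segment between them. If the
$\kappa_a$ are small enough, we therefore have $\det DH_1>0$, $|DH_1|\le3L$ and
$|H_1-H|\le\frac14(1-|H|)$.

Near a node $a$ the map $H_1-H(a)$ is positively homogeneous:
$$H_1(a+re^{i\theta})=H(a)+rA(\theta)e^{i\beta(\theta)},\qquad A>0,\quad\beta'>0.$$
Here $A$, $|A'|$ and $A\beta'$ are at most $3L(a)$. For small $\kappa_a$ the degree is
one, so $\beta(\theta)-\theta$ is periodic. Deform $A$ linearly to the constant
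$\min A$, and then deform $\beta$ linearly to $\theta$. This gives a smooth family
$G_t$, $0\le t\le1$, of homogeneous maps with positive Jacobian off the origin and
$|DG_t|\le CL(a)$. The map $G_1$ is linear.

In a very small disk about $a$, replace $H_1$ by $H(a)+G_{t(r)}(z-a)$, where $r=|z-a|$.
The smooth function $t(r)$ equals $0$ near the boundary of the disk and $1$ near the
center. We choose it with $|rt'(r)|$ so small that the Jacobian stays positive and the
bound $CL$ persists. The resulting map $\tilde H$ satisfies both estimates. It is a
proper local diffeomorphism $X\to\md$, hence a covering, hence a diffeomorphism.
\end{proof}

\subsection{Young functions}
A Young function satisfies $A\Phi(t)\le\Phi(At)$ for $A\ge1$, so constants can be moved
inside $\Phi$. There is also a positive measure $\nu$ on $[0,\infty)$ with
\begin{equation}\label{young}
\Phi(x)=\int(x-t)_+\,d\nu(t),\qquad\Phi^\sharp(x)=\int_{[0,x)}t\,d\nu(t).
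\end{equation}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\subsection{Making an extension injective}
\begin{prop}\label{main}
Let $u$ be an admissible extension of $\vr$ that is locally Lipschitz in $X$ and maps
$X$ into $\Omega$. Suppose that $|Du|\le\rho$ almost everywhere, where $\rho$ is positive
and continuous. Then $\vr$ has a diffeomorphic extension $h$ with $|Dh|\le C\rho$.
\end{prop}

\begin{proof}
Put $v=f^{-1}\circ u$. This map is continuous on $\overline X$, sends $X$ into $\md$, and
sends $\partial X$ homeomorphically onto $\ms$. Write $\vartheta=v/|v|$ where $v\ne0$.
Distances between values of $\vartheta$ are measured along $\ms$.

By Lemma \ref{triang} we can triangulate $X$ so finely that, for every triangle $T$ and
every $z\in T$,
\begin{equation}\label{fine}
\begin{gathered}
\diam v(T)\le10^{-3}(1-|v(z)|),\qquad\max_T\rho\le2\rho(z),\\
\rho(z)\diam T\le\epsilon_0\min_{|\zeta|\le|v(z)|}(1-|\zeta|)|f'(\zeta)|.
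\end{gathered}
\end{equation}
The absolute constant $\epsilon_0$ is fixed in Step 4. All paths below consist of links.
For nodes $z,z'$, let $d_\rho(z,z')$ be the infimum of $\int_\gamma\rho\,ds$ over paths
$\gamma$ joining them. Note that $\ell(u\circ\gamma)\le\int_\gamma\rho\,ds$.

\medskip\noindent{\bf Step 1. The depth of a node.}
A {\it ray} is an infinite simple path. Let $R(z)$ be the infimum of those $r$ for which
some ray starting at $z$ is mapped by $v$ into a disk $B(\xi,r)$ with $\xi\in\ms$. Then
$R(z)\ge1-|v(z)|>0$. By \eqref{fine},
\begin{equation}\label{linked}
R(z')\le1.01R(z)\quad\text{if $z$ and $z'$ are linked.}
\end{equation}
By the Schoenflies theorem, a node close to $\partial X$ is joined to $\partial X$ by a
curve in $X$ of small diameter. The triangles meeting this curve contain a ray from that
node. Hence $R(z)\to0$ as $z\to\partial X$, and the set $\{R\ge r\}$ is finite for every
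$r>0$.

When $R(z)\le\frac1{10}$, put $b(z)=R(z)\,|f'((1-R(z))\vartheta(z))|$. We claim that, for
an absolute constant $c_0>0$,
\begin{equation}\label{close}
d_\rho(z,z')\le c_0b(z)\ \Longrightarrow\
|v(z')-v(z)|\le3R(z)\ \text{ and }\ 0.8\le\frac{R(z')}{R(z)}\le1.25.
\end{equation}
Write $R=R(z)$, and let $\gamma$ be a path from $z$ to $z'$ with
$\int_\gamma\rho\,ds\le2c_0b(z)$. Some ray from $z$ is mapped into a disk $B(\xi,1.1R)$.
If $c_0$ is small, Lemma \ref{GH}(b) and Koebe's theorem give
$v(\gamma)\subset B(\xi,1.21R)$. Therefore $R(z')\le1.21R$ and $|v(z')-v(z)|\le3R$.

Suppose that $R(z')<0.8R$. Then some ray from $z'$ is mapped into a disk $B(\xi',0.8R)$,
and $|\xi'-v(z)|\le4R$. The same argument gives $v(\gamma)\subset B(\xi',0.88R)$. Thus
$R(z)\le0.88R$, which is absurd. This proves \eqref{close}.

\medskip\noindent{\bf Step 2. Nested cycles.}
For $n\ge10$ let $r_n=10^{-4}2^{-n}$. Let $U_n$ be the graph formed by the nodes with
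$R<r_n$ and the links between them. The function $\vartheta$ is defined on $U_n$ and
varies by less than $r_n/100$ on each link. Call a simple cycle in $U_n$ {\it essential}
if $\vartheta$ has nonzero degree on it.

Essential cycles exist. Indeed, take a finite union of triangles whose interior contains
$v^{-1}(0)$ and all nodes with $R\ge r_n$. Its oriented boundary lies in $U_n$, has degree
$\pm1$, and is a sum of simple cycles.

Call an essential cycle $\gamma$ of $U_n$ {\it minimal} if its inner domain is minimal
with respect to inclusion. Then no path in $U_n$ joins two distinct nodes of $\gamma$
through the inner domain. Such a path would split $\gamma$ into two smaller cycles, one
of them essential. This has three consequences.

\smallskip
(A) {\it The nodes of $\gamma$ satisfy $0.99r_n\le R<r_n$.}

Take a link of $\gamma$ and the triangle on its inner side. The cycle $\gamma$ is not the
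boundary of this triangle, since that has degree zero. If the third node of the triangle
were in $U_n$, we would obtain a forbidden path. So it has $R\ge r_n$, and \eqref{linked}
applies.

\smallskip
(B) {\it Each node $z$ of $\gamma$ is the start of a ray in $U_n$ that avoids the inner
domain, and on which $\vartheta$ stays within $3r_n$ of $\vartheta(z)$.}

Take a ray from $z$ that is mapped into $B(\xi,r)$ with $r<r_n$. All its nodes lie in
$U_n$. If it entered the inner domain, it would have to leave through another node of
$\gamma$, which is forbidden.

\smallskip
(C) {\it Let $J\subset\ms$ be a closed arc of length at most $1$, and let $z\ne z'$ be
nodes of $\gamma$ with $\vartheta(z),\vartheta(z')\in J$. Then on one of the two subarcs
of $\gamma$ between them, $\vartheta$ stays within $10r_n$ of $J$.}

Otherwise each of the two subarcs contains a node at which $\vartheta$ is farther than
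$9r_n$ from $J$. Call these nodes $y$ and $y'$. Consider the disjoint arcs
$$J_1=\{\xi\in\ms:\dist(\xi,J)\le3r_n\},\qquad J_2=\{\xi\in\ms:\dist(\xi,J)\ge6r_n\}.$$
The rays given by (B) at $z,z'$ accumulate only on the boundary arc $v^{-1}(J_1)$, and
together with that arc they form a continuum. The rays at $y,y'$ and the arc $v^{-1}(J_2)$
form a second continuum. The two continua are disjoint, since $\vartheta$ maps them into
$J_1$ and $J_2$. They lie in the closed exterior of $\gamma$ and join interlacing pairs of
points of $\gamma$. This contradicts the Jordan curve theorem.

\smallskip
By (A), each $U_n$ has finitely many minimal cycles. A minimal cycle of $U_{n+1}$ is
essential in $U_n$, so it encloses a minimal cycle of $U_n$. The two cycles are disjoint by
(A). K\"onig's lemma now gives minimal cycles $\gamma_n\subset U_n$, $n\ge10$, with
$\gamma_n$ inside $\gamma_{n+1}$. Every ray starting inside $\gamma_{n+1}$ meets
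$\gamma_{n+1}$. Hence
\begin{equation}\label{inside}
R\ge0.99r_{n+1}\quad\text{at all nodes on or inside }\gamma_{n+1}.
\end{equation}

\medskip\noindent{\bf Step 3. A grid in $\md$ and its pieces in $X$.}
Let $\tau_n=\pi2^{-n}$ for $n\ge10$. Let $\Pi_n$ be the regular polygon with corners
$(1-2^{-n})e^{i\theta}$, where $\theta$ runs over the odd multiples of $\tau_n$. Join each
corner of $\Pi_n$ radially to $\partial\Pi_{n+1}$; the segment ends at the midpoint of a
side. These segments and the curves $\partial\Pi_n$ form a graph $G$ in which every vertex
has degree three. Its faces are $\Pi_{10}$ and convex hexagons, and they tile $\md$. The
vertices $a$ on $\partial\Pi_n$ have distinct arguments $\theta_a$, all of them multiples
of $\tau_n$.

Since $\gamma_n$ is essential, $\vartheta$ maps it onto $\ms$. For each vertex
$a\in\partial\Pi_n$, mark two nodes of $\gamma_n$ at which $\arg v$ is within $r_n$ of
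$\theta_a-\tau_n/4$ and $\theta_a+\tau_n/4$, respectively. By (C), marks with consecutive
angles are joined by a subarc of $\gamma_n$ on which $\arg v$ stays within $11r_n$ of the
interval between those angles. Such a subarc contains no other mark. So these subarcs
subdivide $\gamma_n$. Denote by $P_a$ the one belonging to
$[\theta_a-\tau_n/4,\theta_a+\tau_n/4]$. For an edge $e=aa'$ of $G$ in $\partial\Pi_n$,
denote by $P_e$ the one between $P_a$ and $P_{a'}$.

Now let $e$ be a radial edge from $a\in\partial\Pi_n$ to $a'\in\partial\Pi_{n+1}$. Choose a
node of $\gamma_n$ where $\arg v$ is within $r_n$ of $\theta_a$. Follow its ray from (B)
until it first meets $\gamma_{n+1}$, and let $P_e$ be the part after the last visit to
$\gamma_n$. On $P_e$ the function $\arg v$ stays within $4r_n$ of $\theta_a=\theta_{a'}$.
Hence $P_e$ starts in $P_a$ and ends in $P_{a'}$.

We call the paths $P_a$ and $P_e$ {\it pieces}. A piece has {\it generation} $n$ if it lies
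in $\gamma_n$ or runs from $\gamma_n$ to $\gamma_{n+1}$. By \eqref{inside}, its nodes then
satisfy $0.49r_n\le R<r_n$. Two pieces are {\it incident} if they are $P_a$ and $P_e$,
with $a$ an end of $e$.

Let $z,z'$ be nodes of distinct non-incident pieces, of generations $n\le n'$. If
$n'\ge n+2$, or if $n'=n+1$ and the first piece lies in $\gamma_n$, then $R(z')<0.6R(z)$.
In the remaining cases, the angles or angular intervals assigned to the two pieces are at
least $\tau_{n+1}/4$ apart. Then $\vartheta(z)$ and $\vartheta(z')$ are at least
$\tau_{n+1}/4-22r_n$ apart, so $|v(z)-v(z')|>3r_n$. In every case \eqref{close} gives
\begin{equation}\label{far}
d_\rho(z,z')>c_0\max\{b(z),b(z')\}.
\end{equation}
For a closed face $F$ of $G$, put $b_F=\diam F\cdot\max_F|f'|$. By Koebe's theorem,
\begin{equation}\label{size}
b(z)\approx b_F\quad\text{on the pieces belonging to the vertices and edges of }F.
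\end{equation}

\medskip\noindent{\bf Step 4. A copy of the grid in $X$.}
For each edge $e$ fix an order $a,a'$ of its ends. Let $\delta_e$ be the minimum of
$c_0b/4$ over the nodes of $P_a\cup P_e\cup P_{a'}$. Traverse $P_e$ starting from $P_a$, and
let $y_e$ be the last node with $d_\rho(y_e,P_a)\le\delta_e$. By \eqref{far} we have
$d_\rho(P_a,P_{a'})>4\delta_e$, so $y_e$ is not the final node. By \eqref{fine} and
\eqref{size}, the next link has $\rho$-length at most
$2\epsilon_0b(y_e)\le C\epsilon_0\delta_e$. We fix $\epsilon_0$ so small that this is at
most $\delta_e/2$. Then
\begin{equation}\label{half}
\delta_e/2\le d_\rho(y_e,P_a)\le\delta_e.
\end{equation}

Replace the part of $P_e$ before $y_e$ by a $d_\rho$-shortest path from $P_a$ to $y_e$. Such
a path exists, because by \eqref{close} only finitely many nodes lie within $2\delta_e$ of
$P_a$. The resulting path $P'_e$ is simple and meets $P_a\cup P_{a'}$ only at its ends. Its
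new nodes lie within $d_\rho$-distance $\delta_e$ of $y_e$. Therefore the separation in
\eqref{far} is at worst halved. In particular, non-incident pieces remain disjoint, and
those belonging to one face $F$ are at distance at least $c\,b_F$. By \eqref{close}, the new
nodes of a piece of generation $n$ satisfy $R\le1.25r_n$ and $|v-v(y_e)|\le3r_n$.

The three paths $P'_e$ incident to $P_a$ end at three distinct nodes of $P_a$. Keep the
subarc of $P_a$ between the outer two, and let the middle one represent $a$. We obtain a
graph $G'\subset X$ homeomorphic to $G$. Since $R\to0$ along the generations, a compact
subset of $X$ meets only finitely many pieces.

For a face $F$, let $X_F\subset X$ be the Jordan domain bounded by the cycle of $G'$ that
corresponds to $\partial F$. The set $G\setminus\partial F$ is connected, and its copy in
$G'$ is not relatively compact in $X$. So this copy lies outside $X_F$. It follows that the
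$X_F$ are distinct components of $X\setminus G'$.

Each edge of $G$ lies on two faces and each vertex on three. Hence
$\bigcup_F\overline{X_F}$ is open. The union is also locally finite: a connected compact set
that meets $G'$ can meet $\overline{X_F}$ only if it meets $\partial X_F$. So the union is
closed in $X$, and the sets $\overline{X_F}$ tile $X$.

\medskip\noindent{\bf Step 5. Filling the cells.}
For an edge $e=aa'$, define on the nodes of $P_a\cup P'_e\cup P_{a'}$
$$H_0(z)=a+(a'-a)\min\Big\{1,\frac{d_\rho(z,P_a)}{d_\rho(y_e,P_a)}\Big\}.$$
This equals $a$ on $P_a$ and $a'$ on $P_{a'}$, so the definitions for different edges agree.
It moves monotonically from $a$ to $a'$ along $P'_e$. For nodes $z,z'\in\partial X_F$ we have
\begin{equation}\label{lip}
|H_0(z)-H_0(z')|\le C\,\frac{\diam F}{b_F}\,d_\rho(z,z').
\end{equation}
If both nodes lie in one set $P_a\cup P'_e\cup P_{a'}$ with $e\subset\partial F$, this follows
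from \eqref{half} and \eqref{size}. Otherwise they lie in non-incident pieces, and
$d_\rho(z,z')\ge c\,b_F$.

Each cycle $\partial X_F$ has finitely many nodes, and each edge lies on two faces. We can
therefore perturb $H_0$ along each edge, keeping the vertices fixed, so that it becomes
strictly monotone and \eqref{lip} holds with $2C$. Extended affinely to the links, $H_0$ is
then a homeomorphism of $G'$ onto $G$.

Extend each coordinate of $H_0$ from the nodes of $\partial X_F$ to the nodes in $X_F$ by
McShane's formula for the metric $d_\rho$, and then affinely to the triangles. By \eqref{lip},
\eqref{fine} and the shape of the triangles,
$$|DH_0|\le C\rho/\max_F|f'|\quad\text{in }X_F.$$
Pass to the barycentric subdivision. The angles stay bounded below, and now no interior link
of $\overline{X_F}$ has both ends on $\partial X_F$. Apply Lemma \ref{tutte}, taking for the
bound on each link $C\rho/\max_F|f'|$ times its length, with $\rho$ evaluated at an endpoint.
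This gives a piecewise affine homeomorphism $\overline{X_F}\to F$ that agrees with $H_0$ on
$\partial X_F$ and obeys the same gradient bound, with a larger $C$. Together these maps form
a piecewise affine homeomorphism $H:X\to\md$ with
\begin{equation}\label{Hbound}
|f'(H)|\,|DH|\le C\rho\quad\text{almost everywhere.}
\end{equation}

\medskip\noindent{\bf Step 6. Boundary values and smoothing.}
Let $F$ be a face between $\partial\Pi_n$ and $\partial\Pi_{n+1}$. By construction,
$F\cup v(\partial X_F)\subset B(\xi,C2^{-n})$ for some $\xi\in\ms$. Each point of $\ms$ has
exactly one preimage under $v$. By compactness, $\diam v^{-1}(B(\xi,t))\to0$ as $t\to0$,
uniformly in $\xi\in\ms$. Thus $\diam X_F=\diam\partial X_F\to0$ as $n\to\infty$. Since $v$ is
uniformly continuous, $|H(z)-v(z)|\to0$ as $z\to\partial X$.

Apply Lemma \ref{smooth} with $L=C\rho/|f'(H)|$, and set $h=f\circ\tilde H$. Then $h$ has
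boundary values $f\circ v=\vr$. Koebe's theorem gives $|f'(\tilde H)|\approx|f'(H)|$, and so
$|Dh|\le C\rho$.
\end{proof}

The next proposition allows rough data, which may be discontinuous and may touch
$\partial\Omega$.

\begin{prop}\label{rough}
Let $\sigma$ be a gauge on $X$ and let $g:X\to[0,\infty)$. Let $w:X\to\overline\Omega$ be any
function such that $w(z)\to\vr(\xi)$ as $z\to\xi\in\partial X$, and
$$d_\Omega(w(x),w(y))\le\sigma(z)g(z)\qquad\text{whenever }x,y\in B(z,\sigma(z)).$$
Then, for every positive continuous function $\varepsilon$ on $X$, there is a diffeomorphic
extension $h$ of $\vr$ with $|Dh|\le Cg+\varepsilon$.
\end{prop}
\begin{proof}
Take the triangulation of Lemma \ref{triang}. Let $T^*$ be the union of the triangles that
meet $T$. For $z\in T^*$ we have $T\subset B(z,\sigma(z))$ and $\diam T\approx\sigma(z)$.

The values $w(a)$ at the nodes are at finite $d_\Omega$-distance from each other, and they are
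not all equal. By Lemma \ref{GH}(c), we can choose $\zeta_a\in\md$ with
$d_\Omega(f(\zeta_a),w(a))\le\eta_a$. Here the numbers $\eta_a>0$ are as small as we wish and
tend to zero at $\partial X$. We also arrange that the three points belonging to a triangle do
not lie on one hyperbolic geodesic.

Map each link $aa'$ with constant speed onto $f([\zeta_a,\zeta_{a'}])$. This embeds each
$\partial T$ in $\Omega$. By Lemma \ref{GH}(a), the Lipschitz constant of the embedding is at
most $C\inf_{T^*}g$ plus an arbitrarily small term. After a bi-Lipschitz change of variables,
Kovalev's theorem extends the embedding to $T$ with a comparable constant. The image of $T$ is
the image under $f$ of a hyperbolic triangle.

We obtain a locally Lipschitz map $u:X\to\Omega$. A hyperbolic triangle whose corners are close
to a point of $\ms$ is itself close to that point, so $u$ has boundary values $\vr$. For small
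$\eta_a$, the Lipschitz constant of $u$ on $T$ is at most
$$L_T=C\inf_{T^*}g+C_1^{-1}\min_{T^*}\varepsilon,$$
where $C_1$ is the constant in Proposition \ref{main}. Let $\rho$ be affine on each triangle,
with $\rho(a)=\max_{T\ni a}L_T$ at the nodes. Then $|Du|\le\rho\le Cg+\varepsilon/C_1$, and
Proposition \ref{main} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}
Write $\mathcal Ag(z)=\fint_{B(z,s(z))}g$ and $B_x=B(x,s(x)/4)$. By Lemma \ref{trace}(a), for
each $x\in X$ there is $x^*\in B_x$ such that $w(x)=u(x^*)$ satisfies
$$\fint_{B_x}d_\Omega(w(x),u(y))\,dy\le Cs(x)\fint_{B_x}|Du|.$$
Since $u$ is continuous, $w$ has boundary values $\vr$.

Let $\sigma=s/20$. If $x\in B(z,\sigma(z))$, then
$B(z,s(z)/10)\subset B_x\subset B(z,s(z))$. Averaging the triangle inequality over the smallest
of these disks gives
$$d_\Omega(w(x),w(x'))\le C\sigma(z)\,\mathcal A|Du|(z)\qquad\text{for }x,x'\in B(z,\sigma(z)).$$
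Proposition \ref{rough} now yields \eqref{pointwise}.

For \eqref{modular} we may assume that $|Du|\in L^1(X)$, since otherwise the right-hand side is
infinite. Take $s=\frac12\dist(\cdot,\partial X)$ and the constant function
$\varepsilon=\fint_X|Du|>0$. If $y\in B(z,s(z))$, then $\frac23s(y)\le s(z)\le2s(y)$. By Fubini's
theorem, $\int_X\mathcal Ag\le9\int_Xg$ for $g\ge0$. Convexity and Jensen's inequality give
$$\int_X\Phi(|Dh|)\le\frac92\int_X\Phi(2C|Du|)+\frac12\int_X\Phi(2|Du|)\le\int_X\Phi(10C|Du|).
\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}
The first assertion follows from Lemma \ref{trace}(b). Assume that $\omega(\ms)<\infty$, and
write $d=d_\Omega$. We construct a diffeomorphic extension $h$ such that, for every dyadic arc
$\Gamma$,
\begin{equation}\label{goal}
|Dh|\le C\mu(\Gamma)\ \text{ on }Q_\Gamma,\qquad\int_{T_\Gamma}|Dh|\le C\mu(\Gamma)|T_\Gamma|.
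\end{equation}

\medskip\noindent{\bf Step 1. A stopping time.}
Put $O(\Gamma)=\int_\Gamma\fint_\Gamma d(\vr(\xi),\vr(\eta))\,|d\xi|\,|d\eta|$. Then
$0<O(\Gamma)\le25|\Gamma|\omega(\Gamma)<\infty$. Choose $c_\Gamma\in\vr(\Gamma)$ with
$\int_\Gamma d(c_\Gamma,\vr)\le O(\Gamma)$. By the triangle inequality through $c_I$, the sum of
$O(\Gamma)$ over the dyadic subarcs of $I$ of any one level is at most $2O(I)$.

The sum $S_n$ of $O(\Gamma)$ over all arcs of level $n$ tends to zero. Indeed, by
Lemma \ref{GH}(c), almost every value of $\vr$ lies in the $d$-closure of a countable dense subset
of $\Omega$. By dominated convergence, there is a measurable map $\psi$ with finitely many values
in $\Omega$ for which $\int_\ms d(\vr,\psi)$ is as small as we wish. The corresponding sums for
$\psi$ tend to zero by Lebesgue's density theorem, and they differ from $S_n$ by at most
$2\int_\ms d(\vr,\psi)$.

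Choose $1\le n_1<n_2<\cdots$ so that $S_{n_{i+1}}\le2^{-i}O(I)$ for all arcs $I$ of level at most
$n_i$. Call the arcs of these levels {\it special}. Then, for every dyadic arc $I$,
\begin{equation}\label{special}
\sum_{\Gamma\subsetneq I,\ \Gamma\text{ special}}O(\Gamma)\le3O(I).
\end{equation}

Define points $w_\Gamma$ recursively, starting with $w_\ms=c_\ms$. Given $w_{\hat\Gamma}$, let
$\hat N(\Gamma)=\int_\Gamma d(w_{\hat\Gamma},\vr)$. Put $w_\Gamma=c_\Gamma$ if $\Gamma$ is special
or if $\hat N(\Gamma)>2O(\Gamma)$. Otherwise put $w_\Gamma=w_{\hat\Gamma}$. In all cases,
\begin{equation}\label{Nbound}
N(\Gamma):=\int_\Gamma d(w_\Gamma,\vr)\le2O(\Gamma).
\end{equation}
The jump $J(\Gamma)=|\Gamma|\,d(w_\Gamma,w_{\hat\Gamma})$ is at most $N(\Gamma)+\hat N(\Gamma)$. If
$\Gamma$ is not special, then either $w_\Gamma=w_{\hat\Gamma}$ or $N(\Gamma)\le\hat N(\Gamma)/2$.
Therefore
$$J(\Gamma)\le3\big(\hat N(\Gamma)-N(\Gamma)\big)+4O(\Gamma)\chi_{\{\Gamma\text{ special}\}}.$$
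The values of $\hat N$ on two sibling arcs add up to the value of $N$ on their parent. So the sum
of the first terms telescopes, and \eqref{special} and \eqref{Nbound} give
\begin{equation}\label{jumps}
\sum_{\Gamma\subsetneq I}J(\Gamma)\le3N(I)+12O(I)\le18O(I).
\end{equation}

\medskip\noindent{\bf Step 2. The extension.}
Write $\Gamma'\sim\Gamma$ if the closures of $Q_{\Gamma'}$ and $Q_\Gamma$ meet. The levels of such
arcs differ by at most one, and $\Gamma'\subset\Gamma^*$. For $\Gamma$ of level $j$ and
$z\in Q_\Gamma$, set
$$w(z)=w_\Gamma,\qquad g(z)=200\cdot2^j\sum_{\Gamma'\sim\Gamma}d(w_\Gamma,w_{\Gamma'}),\qquad
\sigma(z)=\frac{1-|z|}{100}.$$
If $I$ is special and $\Gamma\subset I$, then $w_\Gamma\in\vr(I)$. Hence $w$ has boundary values
$\vr$. The disk $B(z,\sigma(z))$ meets only sets $Q_{\Gamma'}$ with $\Gamma'\sim\Gamma$. So the
hypotheses of Proposition \ref{rough} hold.

For $\Gamma'\sim\Gamma$, \eqref{Nbound} gives
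\begin{equation}\label{neigh}
d(w_\Gamma,w_{\Gamma'})\le\frac{N(\Gamma)}{|\Gamma|}+\frac{N(\Gamma')}{|\Gamma'|}
+\fint_\Gamma\fint_{\Gamma'}d(\vr(\xi),\vr(\eta))\,|d\xi|\,|d\eta|\le C\omega(\Gamma).
\end{equation}
Thus $g\le C\mu(\Gamma)$ on $Q_\Gamma$.

Now fix $I$, and let $\Gamma\subsetneq I$ and $\Gamma'\sim\Gamma$. Then $\Gamma'\subset I'$, where
$I'$ is $I$ or an adjacent arc of the same level. Passing from $\Gamma$ to $\Gamma'$ through their
ancestors, we get
$$d(w_\Gamma,w_{\Gamma'})\le d(w_I,w_{I'})+\sum_K\frac{J(K)}{|K|}.$$
Here $K$ runs over the proper dyadic subarcs of $I$ or $I'$ that contain exactly one of
$\Gamma,\Gamma'$. The arc contained in $K$ must have an endpoint in common with $K$. So, for fixed
$K$, the sum of $|\Gamma|$ over all such pairs is at most $C|K|$. Likewise, the sum of $|\Gamma|$ over
the pairs with $I'\ne I$ is at most $C|I|$. By \eqref{jumps} and \eqref{neigh},
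$$\int_{T_I}g\lesssim\sum_{\Gamma\subset I}\sum_{\Gamma'\sim\Gamma}|\Gamma|\,d(w_\Gamma,w_{\Gamma'})
\lesssim|I|\omega(I)\approx\mu(I)|T_I|.$$
Apply Proposition \ref{rough} with a positive continuous function $\varepsilon$ such that
$\varepsilon\le\min_{I\supset\Gamma}\mu(I)$ on each $Q_\Gamma$. This proves \eqref{goal}.

\medskip\noindent{\bf Step 3. The estimates.}
Regard $m$ as the function on $\md$ that equals $m(\Gamma)$ on $Q_\Gamma$. Let $u$ be admissible. By
\eqref{goal} and Lemma \ref{trace}(b),
$$|Dh|\le Cm\qquad\text{and}\qquad m\le C\,M(|Du|\chi_\md).$$
This gives \eqref{maximal}. For $t\ge0$, put $\mathcal K(t)=(\omega(\ms)-t)_++t\,|\{m>t\}|$. We claim
that
\begin{equation}\label{K}
\int_\md(|Dh|/C-t)_+\lesssim\mathcal K(t)\lesssim\int_\md(C|Du|-t)_+.
\end{equation}

If $t<\omega(\ms)$, then $\{m>t\}=\md$, and so $\mathcal K(t)\ge\omega(\ms)\gtrsim\int_\md|Dh|$. If
$t\ge\omega(\ms)$, then $\{m>t\}$ is the disjoint union of the sets $T_I$ over the maximal arcs $I$ with
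$\mu(I)>t$. These arcs satisfy $\mu(I)\le8t$ by \eqref{parent}. By \eqref{goal}, the integral of $|Dh|$
over $\{m>t\}$ is at most $Ct|\{m>t\}|$, while $|Dh|\le Ct$ off this set. This proves the left
inequality.

For the right inequality, put $q=C|Du|\chi_\md$, with $C$ so large that $2m\le Mq$ and
$\omega(\ms)\le\fint_\md q$. Since $Mq\le t+M((q-t)_+)$, the weak type $(1,1)$ inequality gives
$t|\{m>t\}|\lesssim\int_\md(q-t)_+$. Jensen's inequality gives
$(\omega(\ms)-t)_+\le\fint_\md(q-t)_+$. This proves \eqref{K}.

By \eqref{young},
$$\int\mathcal K\,d\nu=\Phi(\omega(\ms))+\int_\md\Phi^\sharp(m)\approx E_\Phi(\vr).$$
Integrating \eqref{K} against $\nu$ and moving the constants inside $\Phi$, we obtain \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}\label{s3.4}
Constants may now depend on $p$, $\alpha$ and $\lambda$. Write
$\Psi(t)=t^p\log^\lambda(e+t)$, with $\Psi(\infty)=\infty$. This function is comparable to a doubling
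Young function. The weights in (i) and (ii) extend to $A_p$ weights on $\mathbb R^2$. For every $A_p$
weight $W$ one has
\begin{equation}\label{weighted}
\int(Mq)^p\,W\lesssim\int|q|^p\,W,\qquad\int\Psi(Mq)\,W\lesssim\int\Psi(|q|)\,W.
\end{equation}
The first inequality is Muckenhoupt's theorem. For the second, and for the statement about the weights,
see \cite[Section 2]{Xu}.

\begin{proof}[{\bf Proof of (i)$\Leftrightarrow$(v) and (ii)$\Leftrightarrow$(iv)}]
On $Q_{\Gamma_{j,k}}$ we have $1-|z|\approx2^{-j}$, and this set has area $\approx4^{-j}$. Hence
Lemma \ref{trace}(b) and \eqref{weighted} give (i)$\Rightarrow$(v) and (ii)$\Rightarrow$(iv). Conversely,
each of (iv) and (v) implies that $\omega(\ms)=\omega(\Gamma_{1,1})<\infty$. The extension satisfying
\eqref{goal} then satisfies (ii) or (i), respectively.
\end{proof}

\begin{proof}[{\bf Proof of (iv)$\Leftrightarrow$(v)}]
We split the sums as in \cite{KWX}. If either series converges, its terms are bounded, and so
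$\log(e+\mu(\Gamma_{j,k}))\lesssim j$ for large $j$. Let $\epsilon=(1+\alpha)/(2p)$. For the terms with
$\mu(\Gamma_{j,k})>2^{\epsilon j}$, this logarithm is then comparable to $j$. The other terms contribute
at most $C\sum_jj^{|\lambda|}2^{-j(1+\alpha)/2}<\infty$ to either series.
\end{proof}

\begin{proof}[{\bf Proof of (iii)$\Leftrightarrow$(iv)}]
The arcs $\Gamma_{j,k}^*$ of one level have bounded overlap. By Jensen's inequality,
$$\sum_k\omega(\Gamma_{j,k})^p\lesssim4^j\iint_{|\xi-\eta|\le C2^{-j}}
d_\Omega(\vr(\xi),\vr(\eta))^p\,|d\xi|\,|d\eta|.$$
Multiply by $j^\lambda2^{j(p-2-\alpha)}$ and sum over $j$. Since $p>\alpha$, this gives
(iii)$\Rightarrow$(iv).

Assume (iv), and let $h$ satisfy \eqref{goal}. Let $\omega_i(\xi)$ be the value of $\omega$ on the arc of
level $i$ that contains $\xi$, and put $A_i=\|\omega_i\|_{L^p(\ms)}$. Suppose that
$2^{-j}<|\xi-\eta|\le2^{1-j}$. Integrating $|Dh|$ along two radii and an arc of the circle
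$|z|=1-2^{-j}$, we get
$$d_\Omega(\vr(\xi),\vr(\eta))\lesssim\sum_{i\ge j}\big(\omega_i(\xi)+\omega_i(\eta)\big).$$
Put $\beta=p-1-\alpha>0$. By the inequalities of Minkowski and H\"older, the integral in (iii) is at most
a constant times
\begin{align*}
\sum_{j\ge0}(j+1)^\lambda2^{j\beta}\Big(\sum_{i\ge j}A_i\Big)^p
&\lesssim\sum_{j\ge0}(j+1)^\lambda2^{j\beta}\sum_{i\ge j}2^{(i-j)\beta/2}A_i^p\\
&\lesssim\sum_{i\ge0}(i+1)^\lambda2^{i\beta}A_i^p.
\end{align*}
Since $A_i^p=2\pi2^{-i}\sum_k\omega(\Gamma_{i,k})^p$, the last series converges by (iv).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIMO} K. Astala, T. Iwaniec, G. Martin and J. Onninen, {\it Extremal mappings of finite
distortion}, Proc. London Math. Soc. 91 (2005).
\bibitem{Fl} M. S. Floater, {\it One-to-one piecewise linear mappings over triangulations},
Math. Comp. 72 (2003), 685--696.
\bibitem{Ga} J. B. Garnett, {\it Bounded analytic functions}, Academic Press, 1981.
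\bibitem{Kn} H. Kneser, {\it L\"osung der Aufgabe 41}, Jahresber. Deutsch. Math.-Verein. 35 (1926).
\bibitem{KKO} P. Koskela, A. Koski and J. Onninen, {\it Sobolev homeomorphic extensions onto John
domains}, arXiv:2004.09669.
\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, {\it Homeomorphic Sobolev extensions to Jordan
domains and the inner distance}, arXiv:2611.24317.
\bibitem{KWX} P. Koskela, Z. Wang and H. Xu, {\it Controlled diffeomorphic extension of
homeomorphisms}, arXiv:1805.02906.
\bibitem{KO1} A. Koski and J. Onninen, {\it Sobolev homeomorphic extensions}, arXiv:1812.02085.
\bibitem{KO2} A. Koski and J. Onninen, {\it The Sobolev Jordan--Sch\"onflies problem},
arXiv:2008.09947.
\bibitem{KOX} A. Koski, J. Onninen and H. Xu, {\it Characterizing Sobolev homeomorphic extensions via
internal distances}, arXiv:2503.21132.
\bibitem{Ko} L. V. Kovalev, {\it Optimal extension of Lipschitz embeddings in the plane},
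Bull. London Math. Soc. 51 (2019); arXiv:1808.04830.
\bibitem{MP} C. Mora-Corral and A. Pratelli, {\it Approximation of piecewise affine homeomorphisms by
diffeomorphisms}, J. Geom. Anal. 24 (2014).
\bibitem{PS} A. Petrunin and S. Stadler, {\it Metric-minimizing surfaces revisited},
Geom. Topol. 23 (2019).
\bibitem{Po} Ch. Pommerenke, {\it Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{Tu} W. T. Tutte, {\it How to draw a graph}, Proc. London Math. Soc. 13 (1963).
\bibitem{Va} N. Th. Varopoulos, {\it BMO functions and the $\bar\partial$-equation},
Pacific J. Math. 71 (1977).
\bibitem{Ve} G. C. Verchota, {\it Harmonic homeomorphisms of the closed disc to itself need be in
$W^{1,p}$, $p<2$, but not $W^{1,2}$}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem{Xu} H. Xu, {\it Weighted estimates for diffeomorphic extensions of homeomorphisms},
arXiv:1905.09330.
\bibitem{Zhu} Y. Zhu, {\it Homeomorphic extensions in bi-Orlicz--Sobolev spaces}, arXiv:2601.14486.
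\end{thebibliography}

\end{document}
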